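\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Scaling limit of a limit order book model with general or centered displacements via a free boundary equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the one-sided limit order book of Lakner, Reed and Stoikov, market orders remove the rightmost atom of a point measure, and limit orders add an atom at a random displacement $J$ from it. Lakner, Reed and Simatos found the scaling limit when $J$ has positive mean and takes values in $\{-j^*,\ldots,0,1\}$. They left open both the case of a general $J$ and the critical case $\E(J)=0$.

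We settle both. Their theorem holds for every integrable $J$ with positive mean. For every centered $J$ with finite, nonzero variance, the book converges under a different scaling to a new measure-valued diffusion. At fixed times this limit is purely atomic, and its price has a Mittag-Leffler law of index $1/4$. In each case we give a necessary and sufficient tail condition for uniform convergence of the price.

The two limits solve the same stochastic free boundary equation. We prove uniqueness in law for this equation by reducing it to a linear Volterra equation.
\end{abstract}

\section{Introduction}

\subsection{Context}

A limit order book stores the offers that are waiting for a counterparty. New offers are typically placed relative to the best existing one, while the best offer after a trade depends on what was stored earlier. Understanding the price therefore requires following the whole book. We study the high-frequency behavior of a model of this feedback which originates in~\cite{LRSt} and was further analyzed in~\cite{Sim,LRS}.

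\subsection{Model description and main result}

The book is a finite point measure on $[0,\infty)$, whose atoms are the logarithmic prices of the pending buy orders. Its rightmost atom $\pi$ is called the price. Market orders and limit orders arrive as independent Poisson processes. A market order removes one atom at $\pi$. A limit order adds an atom at $(\pi+J)^+$, with a fresh copy of $J$ each time.

Speed up time by $n^2$ and give each order mass $1/n$. Rescale space so that the sum of $n$ displacements is asymptotically normal with mean $\mu$ and variance $\sigma^2$. Theorem~\ref{thm:main} states that the book converges to the solution of an equation which formally reads
\begin{equation}\label{eq:formal}
\partial_t X=\delta_{\pi_t}\,\dot M_t+\lambda\Big(\frac{\sigma^2}{2}\delta''_{\pi_t}-\mu\,\delta'_{\pi_t}\Big),\qquad \pi_t=\sup\operatorname{supp}X_t .
\end{equation}
Here $\lambda$ is the arrival rate and $M$, the total mass, is a reflected Brownian motion. A positive mean corresponds to $\sigma=0$, and a zero mean to $\mu=0$.

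\subsection{Insights into the limit order book}

When $\E(J)>0$, the limiting book is flat and its price is proportional to $M$. This is the state-space collapse found in~\cite{LRS}. We show that it needs only a first moment.

When $\E(J)=0$, the picture changes. The price at time $t$ is of order $t^{1/4}$, although the mass is still of order $t^{1/2}$. Price and mass no longer determine the book. Moreover, all the liquidity is concentrated on a countable set of price levels, even if $J$ has a density. Theorem~\ref{thm:law} gives the law of these levels and of their sizes.

\subsection{Relation with previous work}

The case $\E(J)<0$ is studied in~\cite{LRSt}, with another boundary condition. Simatos~\cite{Sim} coupled the book with a branching random walk. The closest work is~\cite{LRS}. Its Theorem~2.1 assumes equal arrival rates, $\E(J)>0$ and $J\in\{-j^*,\ldots,0,1\}$. The last assumption makes the excursions of the price above a level i.i.d., which allows the use of a regenerative characterization of L\'evy trees. Section~6 of~\cite{LRS} conjectures extensions to more general $J$ and to triangular arrays with unequal rates, and lists $\E(J)=0$ as open. We know of no later work on these questions. Theorem~\ref{thm:main} answers all three, by a method that uses neither trees nor the result of~\cite{LRS}.

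\subsection{Link with other strands of applied probability}

Several of our tools have precedents elsewhere. The semimartingale decomposition behind tightness is the one in~\cite{LRS}, combined with the classical device of perturbed test functions~\cite{EK}. To pass to the limit in the rule that only the rightmost order is served, we write it as the vanishing of an integral, as Atar~\cite{Atar} does for hydrodynamic limits of particle systems with selection. Our Volterra equation is a continuous analogue of the triangular systems that conservation laws yield for priority policies in branching bandits~\cite{BNM}. The tail exponents in Corollary~\ref{cor:fixed} are those familiar for critical branching random walks and discrete snakes~\cite{Kesten,JM}. The barrier in Appendix~\ref{app} is modeled on the nonlinear equation for the maximum of such a walk~\cite{LS}.

\subsection{Organization of the paper}

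The results are stated in Section~\ref{sec:model}. Sections~\ref{sec:coupling} and~\ref{sec:notation} contain a coupling and other preliminaries. Section~\ref{sec:proof} proves the main theorem, Section~\ref{sec:law} computes the limit in the centered case, and Section~\ref{sec:discussion} lists open questions. Two auxiliary lemmas are proved in the appendix.

\section{Model and main result}\label{sec:model}

\subsection{Model and main result}

Let $\Mcal$ be the space of finite measures on $[0,\infty)$ with the weak topology. Write $\nu(\phi)=\int\phi\,\dd\nu$, and let $\pi(\nu)\in[0,\infty]$ be the supremum of the support of $\nu$, with $\pi(0)=0$. Spaces of c\`adl\`ag paths carry the Skorohod topology.

We define directly the rescaled book $X^n$, with price $\pi^n_t=\pi(X^n_t)$. It starts from $X^n_0=0$ and is driven by two independent Poisson processes $N^{n,+}$ and $N^{n,-}$, with rates $n^2\lambda_n^+$ and $n^2\lambda_n^-$.
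\begin{itemize}
\item At a jump time $t$ of $N^{n,+}$, the measure $n^{-1}\delta_{(\pi^n_{t-}+\xi)^+}$ is added, where $\xi$ is an independent copy of a real random variable $\xi_n$.
\item At a jump time $t$ of $N^{n,-}$, the measure $n^{-1}\delta_{\pi^n_{t-}}$ is removed, unless the book is empty.
\end{itemize}
Our standing assumption is the following.
\begin{itemize}
\item[(A)] We have $\lambda_n^\pm\to\lambda\in(0,\infty)$ and $b_n:=n(\lambda_n^+-\lambda_n^-)\to b\in\R$. The sum of $n$ independent copies of $\xi_n$ converges weakly to the normal law with mean $\mu$ and variance $\sigma^2$, where either $\sigma>0$ and $\mu\in\R$, or $\sigma=0$ and $\mu>0$.
\end{itemize}
For uniform convergence of the price we also use a condition on the right tail.
\begin{itemize}
\item[(T)] We have $n^2\P(\xi_n>y)\to0$ for every $y>0$, and $\sup_n\sup_{0<y\le1}n^2y^4\P(\xi_n>y)<\infty$.
\end{itemize}

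Let $\Ccal$ be the set of $C^2$ functions $\phi$ on $[0,\infty)$ such that $\sigma\phi'(0)=0$, $\phi$ has a finite limit $\phi(\infty)$, and $\phi',\phi''$ tend to $0$ at infinity. Put
\[ A\phi=\frac{\sigma^2}{2}\phi''+\mu\phi',\qquad A\phi(\infty)=0,\qquad \alpha=(2\lambda)^{1/2}. \]

\begin{definition}\label{def}
Let $B$ be a standard Brownian motion in a filtration $(\Fcal_t)$. A continuous adapted $\Mcal$-valued process $X$, with price $\pi_t=\pi(X_t)$ and mass $M_t=X_t(1)$, is a \emph{solution} if the following hold.
\begin{enumerate}
\item[(i)] $M_t=M_0+\alpha B_t+bt+L_t$, where $L$ is continuous, nondecreasing, starts from $0$ and increases only when $M=0$.
\item[(ii)] For every $\phi\in\Ccal$,
\begin{equation}\label{eq:E}
X_t(\phi)=X_0(\phi)+\int_0^t\phi(\pi_s)\,\dd M_s+\lambda\int_0^tA\phi(\pi_s)\,\dd s .
\end{equation}
\item[(iii)] If $\sigma=0$, then almost surely $X_t(\{\pi_t\})=0$ for almost every $t$.
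\end{enumerate}
\end{definition}

Condition (iii) excludes a single atom $M_t\delta_{\pi_t}$ climbing at speed $\lambda\mu/M_t$, which satisfies~\eqref{eq:E} for $\sigma=0$ until $M$ vanishes.

\begin{theorem}\label{thm:main}
Assume \textup{(A)}. There is a solution $X$ with $X_0=0$, it is unique in law, and $X^n$ converges weakly to $X$. Moreover:
\begin{enumerate}
\item[a.] If $\sigma=0$, then $\pi_t=\mu M_t$ and $X_t([0,y])=\mu^{-1}\min(y,\pi_t)$ for all $t,y\ge0$.
\item[b.] The price $\pi\circ X$ is finite and continuous. Jointly with $X^n$, the process $\pi^n$ converges weakly to it for the topology of convergence in measure on bounded time intervals.
\item[c.] Under \textup{(T)}, this joint convergence holds for the Skorohod topology. Conversely, Skorohod convergence of $\pi^n$ to $\pi\circ X$ implies $n^2\P(\xi_n>y)\to0$ for every $y>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:fixed}
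Let the rates be as in \textup{(A)}, and let $J$ be a real random variable.
\begin{enumerate}
\item If $\E|J|<\infty$, $\E(J)>0$ and $\xi_n=J/n$, then $X^n$ converges weakly to the process of Theorem~\ref{thm:main}.a with $\mu=\E(J)$. The price converges to $\pi\circ X$ in the Skorohod topology if and only if $y^2\P(J>y)\to0$ as $y\to\infty$.
\item If $\E(J)=0$, $0<\E(J^2)<\infty$ and $\xi_n=J/\sqrt n$, then $X^n$ converges weakly to the solution with $\mu=0$ and $\sigma^2=\E(J^2)$. The price converges to $\pi\circ X$ in the Skorohod topology if and only if $y^4\P(J>y)\to0$ as $y\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assumption (A) is the law of large numbers in the first case and the central limit theorem in the second. In each case the stated tail condition implies (T), and it follows from $n^2\P(\xi_n>1)\to0$.
\end{proof}

Theorem~2.1 of~\cite{LRS} is the first case with $\lambda_n^\pm=\lambda$ and $J\in\{-j^*,\ldots,1\}$. Theorem~\ref{thm:main} also covers the window $\xi_n=J/\sqrt n+\mu/n$ between the two cases, with $J$ centered.

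\subsection{The centered case}

\begin{theorem}\label{thm:law}
Let $\mu=b=0$, $\sigma>0$, and let $X$ be the solution with $X_0=0$. Let $\mathsf e$ be an independent exponential time with parameter $q$, and put $a=(q/\lambda)^{1/2}$. Then $\pi_{\mathsf e}$ is exponential with parameter $\sigma^{-1}(3a/2)^{1/2}$. Given $\pi_{\mathsf e}$, the book $X_{\mathsf e}$ is distributed as
\[ \gamma\,\delta_0+\sum_i z_i\,\delta_{y_i}, \]
where $\gamma$ has the gamma law with shape $1/2$ and rate $2a$, and $(y_i,z_i)$ is an independent Poisson process on $(0,\pi_{\mathsf e})\times(0,\infty)$ with intensity
\begin{equation}\label{eq:intensity}
\frac{\sqrt3}{2\sigma\Gamma(1/2)}\,(1+2az)\,z^{-3/2}e^{-2az}\,\dd y\,\dd z .
\end{equation}
For each $t>0$, the measure $X_t$ is almost surely purely atomic, and $\pi_t$ has the Mittag-Leffler law with moments
\begin{equation}\label{eq:moments}
\E(\pi_t^k)=\frac{k!}{\Gamma(1+k/4)}\Big(\sigma\sqrt{2/3}\,(\lambda t)^{1/4}\Big)^k,\qquad k\ge1 .
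\end{equation}
\end{theorem}

\subsection{Proof strategy}

Tightness of the book is easy, but the price is not a continuous function of the book. We therefore first take limits of the price only as an occupation measure, and show afterwards that it sits at the edge of the support.

The main point is uniqueness. While the price is below a level $y$, the book does not see the values of a test function above $y$. We are free to choose those values, and we choose them so that the times when the price is above $y$ contribute nothing to It\^o's formula. Letting $y$ vary gives a closed, triangular system of equations.

\section{A monotone coupling}\label{sec:coupling}

For $s\le t$, let $\pi^n_{s,t}$ be the price at time $t$ of the book that starts empty at time $s$ and receives the same orders as $X^n$, with the same displacements, during $(s,t]$. Thus $\pi^n_t=\pi^n_{0,t}$.

\begin{lemma}\label{lem:monotone}
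For $r\le s\le t$ we have $\pi^n_{s,t}\le\pi^n_{r,t}\le\pi^n_{r,s}+\pi^n_{s,t}$.
\end{lemma}

\begin{proof}
List the positions of the orders as $x_1\ge x_2\ge\cdots$, completed by infinitely many zeros. A market order deletes $x_1$. A limit order inserts $(x_1+\xi)^+$ and reorders the sequence. For any $c\ge0$, both operations preserve the relation ``$x_k\le x'_k+c$ for all $k$'' between two books. Apply this from time $s$, with $c=0$ for the first inequality and $c=\pi^n_{r,s}$ for the second.
\end{proof}

\section{Notation and preliminary remarks}\label{sec:notation}

The letter $C$ denotes finite constants that do not depend on $n$. We fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[ Y^n=\frac{N^{n,+}-N^{n,-}}{n},\qquad L^n_t=-\inf_{[0,t]}Y^n,\qquad M^n_t=X^n_t(1)=Y^n_t+L^n_t . \]
Then $nL^n$ counts the market orders that find the book empty, and $Y^n$ converges weakly to a Brownian motion with drift $b$ and variance $2\lambda$.

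By the classical criterion for normal convergence~\cite[Chapter~15]{Kal}, (A) implies that for every $y>0$,
\begin{equation}\label{eq:criterion}
n\P(|\xi_n|>y)\to0,\qquad n\E(\xi_n;|\xi_n|\le1)\to\mu,\qquad n\E(\xi_n^2;|\xi_n|\le1)\to\sigma^2 .
\end{equation}
Consequently the compound Poisson process $S^n$ with rate $n$ and jumps $\xi_n$ converges weakly to a Brownian motion $S$ with drift $\mu$ and variance $\sigma^2$.

Define a bounded operator on $C[0,\infty]$ by $A_n\phi(x)=n\E[\phi((x+\xi_n)^+)-\phi(x)]$. Because of the boundary at $0$, $A_n\phi$ need not converge uniformly to $A\phi$. A small correction of $\phi$ repairs this.

\begin{lemma}\label{lem:corrector}
For each $\phi\in\Ccal$ there are $\phi_n\in C[0,\infty]$ such that $\phi_n\to\phi$ and $A_n\phi_n\to A\phi$ uniformly.
\end{lemma}

\begin{proof}
The operator $A_n$ generates the reflected process $V^{n,x}_t=\max(x+S^n_t,\,S^n_t-\inf_{[0,t]}S^n)$. Define $V^x$ in the same way from $S$, and let $g=\phi-A\phi$. The pair $(S^n_t,\inf_{[0,t]}S^n)$ converges weakly and $g$ is bounded and uniformly continuous. Hence $\E g(V^{n,x}_t)\to\E g(V^x_t)$ uniformly in $x$. Therefore
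\[ \phi_n(x):=(I-A_n)^{-1}g(x)=\int_0^\infty e^{-t}\,\E g(V^{n,x}_t)\,\dd t\longrightarrow\int_0^\infty e^{-t}\,\E g(V^{x}_t)\,\dd t \]
uniformly. The limit is $\phi(x)$ by It\^o's formula, in which the boundary term vanishes since $\sigma\phi'(0)=0$. Finally, $A_n\phi_n=\phi_n-g\to A\phi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{First step: tightness}

Fix $\phi\in\Ccal$ and take $\phi_n$ from Lemma~\ref{lem:corrector}. Summing over jumps gives
\[ X^n_t(\phi_n)=\int_0^t\phi_n(\pi^n_{s-})\,\dd Y^n_s+\phi_n(0)L^n_t+\lambda_n^+\int_0^tA_n\phi_n(\pi^n_s)\,\dd s+R^n_t . \]
Here $R^n$ is the compensated sum, over limit orders, of $n^{-1}[\phi_n((\pi^n_{s-}+\xi)^+)-\phi_n(\pi^n_{s-})]$. Its predictable bracket satisfies
\[ \langle R^n\rangle_t\le\lambda_n^+\,t\,\sup_x\E\big[(\phi_n((x+\xi_n)^+)-\phi_n(x))^2\big]\longrightarrow0, \]
since $\phi_n\to\phi$ uniformly and $\xi_n\to0$ in probability. Introduce the martingales
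\[ Z^{n,\phi}_t=\int_0^t\phi(\pi^n_{s-})\,\dd(Y^n_s-b_ns),\qquad \langle Z^{n,\phi},Z^{n,\psi}\rangle_t=(\lambda_n^++\lambda_n^-)\int_0^t(\phi\psi)(\pi^n_s)\,\dd s . \]
By Doob's inequality and the tightness of $M^n$ and $L^n$, we obtain
\begin{equation}\label{eq:decomp}
X^n_t(\phi)=Z^{n,\phi}_t+\phi(0)L^n_t+\int_0^t(b\phi+\lambda A\phi)(\pi^n_s)\,\dd s+o(1),
\end{equation}
where $o(1)$ tends to $0$ in probability, uniformly on bounded time intervals.

The martingales $Z^{n,\phi}$ have uniformly Lipschitz brackets and jumps of size $O(1/n)$. They are therefore tight with continuous accumulation points~\cite[Theorem~VI.4.13]{JS}, and so is $X^n(\phi)$.

We regard $X^n$ for now as a measure on the compact space $[0,\infty]$. Tightness of $X^n$ then follows from that of $X^n(\phi)$ for all $\phi$ in a dense subset of $C[0,\infty]$ containing $1$~\cite[Theorem~2.1]{RC}, and $\Ccal$ is such a subset. The accumulation points of $X^n$ are continuous.

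\subsection{Second step: the equation satisfied by accumulation points}

Let $\Pi^n(\dd t,\dd x)=\dd t\,\delta_{\pi^n_t}(\dd x)$. The measures on $[0,\infty)\times[0,\infty]$ whose first marginal is Lebesgue measure form a compact set for the vague topology. Along a subsequence, $(X^n,Y^n,\Pi^n)$ thus converges weakly to some $(X,Y,\Pi)$.

Let $\Fcal_t$ be generated by the restrictions of $X$, $Y$ and $\Pi$ to the time interval $[0,t]$, and augmented as usual. Write $\Pi(\dd t,\dd x)=\dd t\,\Pi_t(\dd x)$ with $(\Pi_t)$ progressively measurable. Put $L_t=-\inf_{[0,t]}Y$, so that $M=Y+L$.

\begin{lemma}\label{lem:limit}
Almost surely $\Pi_t=\delta_{\pi(X_t)}$ for almost every $t$. The process $X$ takes values in $\Mcal$ and satisfies \textup{(i)} and \textup{(ii)} of Definition~\ref{def}.
\end{lemma}

\begin{proof}
By~\eqref{eq:decomp}, the martingales $Z^{n,\phi}$ converge, jointly with the other variables, to
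\[ Z^\phi_t=X_t(\phi)-\phi(0)L_t-\int_0^t\Pi_s(b\phi+\lambda A\phi)\,\dd s . \]
Their fourth moments at fixed times are bounded in $n$ by the Burkholder inequality. So the $Z^\phi$ are continuous martingales with $\langle Z^\phi,Z^\psi\rangle_t=2\lambda\int_0^t\Pi_s(\phi\psi)\,\dd s$. In particular $Z^1_t=Y_t-bt=\alpha B_t$ for a standard Brownian motion $B$, which gives (i).

Fix a rational $y>0$. Let $f(x)=(y-x)^+$ and $g(x)=\chi(x-y)$, where we choose $\chi$ positive on $(0,\infty)$. We have $f(\pi^n_t)X^n_t(g)=0$ for all $t$. Integrating in time and passing to the limit gives
\[ \int_0^\infty\Pi_t(f)\,X_t(g)\,\dd t=0 . \]
Next, the bracket of a continuous semimartingale does not charge its zero set, by the occupation times formula. Applied to $X(g)$, this gives
\[ \int_0^\infty\ind{X_t(g)=0}\,\Pi_t(g^2)\,\dd t=0 . \]
Hence, for almost every $t$ and all rational $y>0$, we have $\Pi_t([0,y))=0$ if $\pi_t>y$, and $\Pi_t((y,\infty])=0$ if $\pi_t\le y$. This forces $\Pi_t=\delta_{\pi_t}$.

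The martingale $Z^\phi-\int\phi(\pi_s)\,\dd Z^1_s$ now has zero bracket, so it vanishes. Since $\pi_s=0$ on the support of $\dd L$, we obtain~\eqref{eq:E}.

Finally, apply~\eqref{eq:E} to $\phi(x)=\chi(x/R-1)$ and let $R\to\infty$. Then $A\phi\to0$ uniformly, and we get $X_t(\{\infty\})=\int_0^t\ind{\pi_s=\infty}\,\dd Y_s$ for all $t$. On any bounded time interval, $Y$ is a martingale under an equivalent probability measure. Under that measure $X_t(\{\infty\})$ is a nonnegative martingale started from $0$, so it vanishes.
\end{proof}

The topology of $\Mcal$ is induced by that of the finite measures on $[0,\infty]$. The convergence along the subsequence therefore holds for $\Mcal$-valued paths.

\subsection{Third step: no atom at the price when $\sigma=0$}

\begin{lemma}\label{lem:noatom}
If $\sigma=0$, every accumulation point satisfies \textup{(iii)} of Definition~\ref{def}.
\end{lemma}

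\begin{proof}
We first claim that for $s\le t$ and $y\ge0$,
\begin{equation}\label{eq:noclimb}
X^n_t((y,\infty))\le X^n_s((y,\infty))+M^n_t-\inf_{[s,t]}M^n .
\end{equation}
If the price exceeds $y$ throughout $[s,t]$, all removals occur above $y$, so the mass above $y$ increases by at most $M^n_t-M^n_s$. Otherwise, either the left side is zero, or the same argument applies from the last time $g>s$ at which the price jumps above $y$. It then bounds the left side by $M^n_t-M^n_{g-}$. This proves~\eqref{eq:noclimb}.

Average~\eqref{eq:noclimb} in $y$ against a continuous probability density, let $n\to\infty$, and let the density concentrate just to the right of a given level. This shows that $X$ satisfies~\eqref{eq:noclimb} too. In particular,
\[ \limsup_{r\downarrow t}X_r((y,\infty))\le X_t((y,\infty))\qquad\text{for all }t,y . \]

Now fix $y>0$. Apply~\eqref{eq:E} to nondecreasing functions $\phi$ that decrease pointwise to $\mathbf 1_{[y,\infty]}$. Since $A\phi=\mu\phi'\ge0$, the process $X_t([y,\infty))-\int_0^t\ind{\pi_s\ge y}\,\dd M_s$ is almost surely nondecreasing. Thus $\liminf_{r\downarrow t}X_r([y,\infty))\ge X_t([y,\infty))$ for all $t$. Subtracting the two bounds gives, almost surely,
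\[ \liminf_{r\downarrow t}X_r(\{y\})\ge X_t(\{y\})\qquad\text{for all }t . \]
For all but countably many $y$, almost surely $X_r(\{y\})=0$ at all rational times $r$, and hence at all times. By Fubini's theorem, the random set $\mathcal A=\{y:X_t(\{y\})>0\text{ for some }t\}$ is almost surely Lebesgue-null. (Joint measurability follows from the upper semicontinuity of $(\nu,y)\mapsto\nu(\{y\})$.)

Lastly, let $f$ be smooth with compact support, and apply~\eqref{eq:E} to $\phi(x)=\int_0^xf$. The stochastic Fubini theorem gives
\[ \lambda\mu\int_0^tf(\pi_s)\,\dd s=\int_0^\infty f(y)\Big[X_t((y,\infty))-\int_0^t\ind{\pi_s>y}\,\dd M_s\Big]\dd y . \]
Using a countable dense family of such $f$, we see that the occupation measure of the price is almost surely absolutely continuous on $[0,\infty)$. So $\pi_t\notin\mathcal A$ for almost every $t$.
\end{proof}

\subsection{Fourth step: uniqueness}\label{sub:uniqueness}

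In this step $X$ is an arbitrary solution, with an arbitrary initial law. Fix $q>0$. Let $F(\theta)=q+b\theta-\lambda\theta^2$ and let $a$ be the positive root of $F$. For $\phi\in\Ccal$ with $\phi\ge0$, define $H\phi=\lambda A\phi+F(\phi)$ and the finite measure
\[ \rho_\phi(\dd x)=\int_0^\infty e^{-qt}\,\E\big[e^{-X_t(\phi)};\,\pi_t\in\dd x\big]\,\dd t\qquad\text{on }[0,\infty]. \]
It\^o's formula for $e^{-qt-X_t(\phi)}$ gives
\[ \rho_\phi(H\phi)=\E\,e^{-X_0(\phi)}-\phi(0)\,\E\int_0^\infty e^{-qt}\,\dd L_t . \]
The choice $\phi\equiv a$ makes the left side zero and so identifies the last expectation. Therefore
\begin{equation}\label{eq:balance}
\rho_\phi(H\phi)=c(\phi),\qquad\text{where}\quad c(\phi):=\E\Big[e^{-X_0(\phi)}-\frac{\phi(0)}{a}\,e^{-aM_0}\Big].
\end{equation}
The functional $c$ depends only on the law of $X_0$.

Suppose that $\sup\phi<a$. For $y>0$, we continue $\phi$ beyond $y$ by a function $u^y$ with $Hu^y=0$.
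\begin{itemize}
\item If $\sigma>0$, Lemma~\ref{lem:wave} provides a smooth increasing bijection $u:[0,\infty)\to[0,a)$ with $Hu=0$ and $u'>0$. Let $p=u'\circ u^{-1}$, and set
\[ u^y(x)=u\big(u^{-1}(\phi(y))+x-y\big),\qquad \kappa(y)=\frac{\lambda\sigma^2}{2}\big(p(\phi(y))-\phi'(y)\big). \]
\item If $\sigma=0$, set $u^y\equiv a$ and $\kappa(y)=\lambda\mu\,(a-\phi(y))$.
\end{itemize}
Let $\phi^y$ be equal to $\phi$ on $[0,y]$ and to $u^y$ on $(y,\infty)$. Call a nonnegative $\phi\in\Ccal$ \emph{admissible} if $\sup\phi<a$ and $\inf\kappa>0$. For any nonnegative $\phi\in\Ccal$, the function $\theta\phi$ is admissible for all small $\theta>0$. When $\sigma>0$, this is because $p$ is continuous and $p(0)>0$.

\begin{lemma}\label{lem:volterra}
If $\phi$ is admissible, then $\rho_\phi$ has a density $\varrho$ on $[0,\infty)$, and for almost every $y$,
\begin{equation}\label{eq:volterra}
\kappa(y)\varrho(y)+\int_0^yH\phi(x)\,\varrho(x)\,\dd x=c(\phi^y).
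\end{equation}
\end{lemma}

\begin{proof}
We first show that $\rho_\phi(\{0\})=0$. Let $k=2$ if $\sigma>0$ and $k=1$ otherwise. Take a smooth compactly supported $\psi$ equal to $x^k$ near $0$, and put $\psi_\eps(x)=\eps^k\psi(x/\eps)\in\Ccal$. As $\eps\downarrow0$, $\psi_\eps\to0$ uniformly, while $A\psi_\eps$ converges boundedly to a positive multiple of $\mathbf 1_{\{0\}}$. So~\eqref{eq:E} gives $\int_0^t\ind{\pi_s=0}\,\dd s=0$.

Next we smooth $\phi^y$ by setting, for $0<\eps<1$,
\[ \phi^{y,\eps}(x)=\phi(x)+\chi\Big(\frac{x-y}{\eps}\Big)\big(u^y(x)-\phi(x)\big). \]
This function belongs to $\Ccal$ and takes values in $[0,a]$. We have $H\phi^{y,\eps}=H\phi$ on $[0,y]$ and $H\phi^{y,\eps}=0$ on $[y+\eps,\infty]$. For $x\in(y,y+\eps)$, Taylor's formula gives, uniformly in $x$ and $y$,
\begin{equation}\label{eq:kink}
H\phi^{y,\eps}(x)=\frac{\kappa(y)}{\eps}\,h\Big(\frac{x-y}{\eps}\Big)+O(1).
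\end{equation}
Here $h(r)=2\chi'(r)+r\chi''(r)$ if $\sigma>0$, because $u^y-\phi$ then vanishes at $y$ with derivative $p(\phi(y))-\phi'(y)$. If $\sigma=0$, then $h=\chi'$. In both cases $\int_0^1h=1$.

Let $g$ be continuous with compact support in $(0,\infty)$, and extend it by zero. For fixed $t$, consider
\[ I_\eps(t)=\int_0^\infty g(y)\,e^{-X_t(\phi^{y,\eps})}\,H\phi^{y,\eps}(\pi_t)\,\dd y . \]
There are three ranges of $y$.
\begin{itemize}
\item If $y\ge\pi_t$, then $\phi^{y,\eps}=\phi$ on the support of $X_t$. The integrand is $g(y)e^{-X_t(\phi)}H\phi(\pi_t)$.
\item If $y\le\pi_t-\eps$, the integrand is zero.
\item If $\pi_t-\eps<y<\pi_t$, then~\eqref{eq:kink} applies. Moreover $|X_t(\phi^{y,\eps}-\phi)|$ is at most $C\eps M_t$ when $\sigma>0$, and at most $aX_t((\pi_t-\eps,\pi_t])$ when $\sigma=0$. The latter bound tends to $0$ for almost every $t$, by condition (iii).
\end{itemize}
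Hence $I_\eps(t)$ is bounded by a constant, and almost surely, for almost every $t$,
\[ I_\eps(t)\longrightarrow e^{-X_t(\phi)}\Big[H\phi(\pi_t)\int_{\pi_t}^\infty g(y)\,\dd y+g(\pi_t)\kappa(\pi_t)\Big], \]
the limit being $0$ if $\pi_t=\infty$. By~\eqref{eq:balance}, $\int_0^\infty e^{-qt}\E I_\eps(t)\,\dd t=\int g(y)c(\phi^{y,\eps})\,\dd y$. Dominated convergence now yields
\[ \int g\kappa\,\dd\rho_\phi+\int g(y)\Big(\int_{[0,y]}H\phi\,\dd\rho_\phi\Big)\dd y=\int g(y)\,c(\phi^y)\,\dd y . \]
Since $g$ is arbitrary and $\inf\kappa>0$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:unique}
Two solutions with the same initial law have the same law.
\end{lemma}

\begin{proof}
Let $\phi$ be admissible. Both densities solve~\eqref{eq:volterra}, so their difference $\Delta$ is integrable and satisfies $|\Delta(y)|\le C\int_0^y|\Delta|$ almost everywhere. By Gronwall's lemma, $\Delta=0$. Since $H\phi(\infty)=F(\phi(\infty))>0$, equation~\eqref{eq:balance} shows that the two measures $\rho_\phi$ also agree at $\infty$. In particular they have the same total mass.

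Now take any nonnegative $\phi\in\Ccal$. We have shown that $\int_0^\infty e^{-qt}\,\E e^{-\theta X_t(\phi)}\,\dd t$ is the same for both solutions when $\theta>0$ is small. It is analytic in $\theta>0$, so the equality holds at $\theta=1$. As $q$ is arbitrary and the paths are continuous, $\E e^{-X_t(\phi)}$ is the same for both solutions for every $t$. Hence the one-dimensional marginals agree.

The passage to finite-dimensional marginals is the usual one~\cite[Theorem~4.4.2]{EK}. If $X$ is a solution and $U\ge0$ is bounded, $\Fcal_s$-measurable and has mean one, then $X_{s+\cdot}$ is a solution under the measure $U\cdot\P$. Take $U$ proportional to $\prod_{i\le k}f_i(X_{t_i})$, with $t_1<\cdots<t_k=s$ and $f_i$ positive and bounded, and use induction on $k$.
\end{proof}

The first four steps show that a solution started from $0$ exists, that it is unique in law, and that $X^n$ converges weakly to it.

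\subsection{Fifth step: uniform convergence of the price}

Assume (T) in this step, and fix $T>0$ and $\eps\in(0,1)$. Define
\[ \tau_0=0,\qquad \tau_{i+1}=\inf\{t>\tau_i:\pi^n_{\tau_i,t}>\eps\}. \]
These are renewal times. By Lemma~\ref{lem:monotone}, if $\tau_i\le s<t<\tau_{i+1}$, then $\pi^n_t-\pi^n_s\le\pi^n_{s,t}\le\pi^n_{\tau_i,t}\le\eps$. In other words,
\begin{equation}\label{eq:rise}
\text{if $s<t$ and $\pi^n_t-\pi^n_s>\eps$, then $(s,t]$ contains some $\tau_i$.}
\end{equation}
Lemma~\ref{lem:barrier} gives $\limsup_n\P(\tau_1\le\delta)\to0$ as $\delta\downarrow0$. In particular $\sum_i\P(\tau_i\le T)\le e^T/(1-\E e^{-\tau_1})$ is bounded for large $n$.

Let $E^n_{\delta,\eta}$ be the event that, up to time $T$,
\begin{itemize}
\item consecutive renewal times are at least $\delta$ apart;
\item no displacement is larger than $\eps$;
\item at most $\eta n$ displacements are smaller than $-\eps$.
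\end{itemize}
The first property fails with probability at most $\P(\tau_1\le\delta)\sum_i\P(\tau_i\le T)$. The second and third fail with vanishing probability, by (T) and~\eqref{eq:criterion} respectively. Hence
\begin{equation}\label{eq:good}
\lim_{\delta\downarrow0}\ \sup_{\eta>0}\ \limsup_{n\to\infty}\P\big((E^n_{\delta,\eta})^c\big)=0 .
\end{equation}
On $E^n_{\delta,\eta}$, each auxiliary price reaches at most $2\eps$ before it is restarted. So Lemma~\ref{lem:monotone} gives
\begin{equation}\label{eq:bounded}
\sup_{t\le T}\pi^n_t\le2\eps(1+T/\delta).
\end{equation}

We now show that the top of the book is never thin. Let $\Bcal(\delta,\eta)$ be the set of paths $f$ for which there are times $s_1<s_2<s_3<s_4$ in $[0,T]$, at least $\delta$ apart, with $\max_if(s_i)\le\inf_{[s_1,s_4]}f+\eta$.

\begin{lemma}\label{lem:thin}
Suppose that $E^n_{\delta,\eta}$ occurs, and that for some $t\le T$ we have $x:=\pi^n_t>14\eps$ and $X^n_t((x-14\eps,\infty))\le\eta$. Then $Y^n\in\Bcal(\delta,2\eta)$.
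\end{lemma}

\begin{proof}
For $1\le j\le13$, let $g_j$ be the last time in $[0,t]$ at which the price jumps above $x-j\eps$. The price stays above this level on $[g_j,t]$, and $\pi^n_{g_j}\le x-(j-1)\eps$. Thus $\pi^n_{g_{j-2}}-\pi^n_{g_j}>\eps$. By~\eqref{eq:rise}, the interval $(g_j,g_{j-4}]$ contains two renewal times. So $g_{13}<g_9<g_5<g_1$ are at least $\delta$ apart.

The orders present just before $g_j$ lie at or below $x-j\eps$, so they are all still present at time $t$. At that time there is also an order at $x$. Hence $M^n_{g_j}\le M^n_t$.

During $(g_{13},t]$, all removals occur above $x-14\eps$, and all but at most $\eta n$ of the new orders are placed above this level. For $s\in[g_{13},t]$ we therefore have
\[ M^n_t-M^n_s\le X^n_t((x-14\eps,\infty))+\eta\le2\eta . \]
Consequently $M^n_{g_j}\le\inf_{[g_{13},t]}M^n+2\eta$ for each $j$. The book is nonempty on $[g_{13},t]$, so $M^n-Y^n$ is constant there, and the claim follows.
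\end{proof}

By compactness of the set of quadruples $(s_i)$, a continuous path that is a uniform limit of paths in $\Bcal(\delta,2\eta)$ belongs to $\Bcal(\delta,2\eta)$. Likewise, a continuous path that is in $\Bcal(\delta,2\eta)$ for all $\eta>0$ is in $\Bcal(\delta,0)$. A path in $\Bcal(\delta,0)$ has two local minima at the same height, which has probability zero for the Brownian motion $Y$. Thus
\begin{equation}\label{eq:minima}
\lim_{\eta\downarrow0}\ \limsup_{n\to\infty}\P\big(Y^n\in\Bcal(\delta,2\eta)\big)=0\qquad\text{for each }\delta>0 .
\end{equation}

To conclude, approximate the price by
\[ \Lambda_\eta(\nu)=\frac1\eta\int_0^{1/\eta}\min\big(\nu((y,\infty)),\eta\big)\,\dd y . \]
This is a continuous function on $\Mcal$, and it increases to $\pi(\nu)$ as $\eta\downarrow0$. On $E^n_{\delta,\eta}\cap\{Y^n\notin\Bcal(\delta,2\eta)\}$, Lemma~\ref{lem:thin} gives $\Lambda_\eta(X^n_t)\ge\min(\pi^n_t-14\eps,1/\eta)$ for all $t\le T$. Combining this with \eqref{eq:good}, \eqref{eq:bounded} and~\eqref{eq:minima}, we get
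\begin{equation}\label{eq:approx}
\lim_{\eta\downarrow0}\ \limsup_{n\to\infty}\P\Big(\sup_{t\le T}\big(\pi^n_t-\Lambda_\eta(X^n_t)\big)>14\eps\Big)=0 .
\end{equation}
For $\eta'<\eta$ we have $0\le\Lambda_{\eta'}-\Lambda_\eta\le\pi-\Lambda_\eta$. Apply the portmanteau theorem to $\sup_{t\le T}(\Lambda_{\eta'}-\Lambda_\eta)(X^n_t)$ and then let $\eta'\downarrow0$. This shows that~\eqref{eq:approx} also holds with $X$ in place of $X^n$.

Since $\eps$ and $T$ are arbitrary, $\Lambda_\eta\circ X\to\pi\circ X$ locally uniformly in probability. So $\pi\circ X$ is finite and continuous. For each $\eta$, the pair $(X^n,\Lambda_\eta\circ X^n)$ converges weakly to $(X,\Lambda_\eta\circ X)$. Together with~\eqref{eq:approx}, this proves that $(X^n,\pi^n)$ converges weakly to $(X,\pi\circ X)$.

\subsection{Last step}

We no longer assume (T), and we prove the remaining assertions.

\emph{Assertion a.} Let $\sigma=0$, let $M$ be as in Definition~\ref{def}(i) with $M_0=0$, and put $X_t(\phi)=\int_0^{M_t}\phi(\mu v)\,\dd v$. This measure has no atoms and its price is $\mu M_t$. It\^o's formula gives~\eqref{eq:E}. By uniqueness, this is the limit.

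\emph{Assertion b.} The displacements $\mu/n\pm\sigma/\sqrt n$, with a fair random sign, satisfy (A) and (T). The law of $X$ depends only on $(\lambda,b,\mu,\sigma)$, so the fifth step shows that $\pi\circ X$ is always finite and continuous. By Lemma~\ref{lem:limit}, $(X^n,\Pi^n)$ converges weakly to $(X,\dd t\,\delta_{\pi_t})$. Use Skorohod's representation theorem and integrate the continuous function $(t,x)\mapsto|x-\pi_t|\wedge1$ against $\Pi^n$. This gives $\int_0^T(|\pi^n_t-\pi_t|\wedge1)\,\dd t\to0$ for every $T$.

\emph{Assertion c.} Sufficiency of (T) is the fifth step. For the converse, a displacement larger than $y$ makes the price jump by more than $y$. The number of such displacements during $[0,1]$ is Poisson with mean $\lambda_n^+n^2\P(\xi_n>y)$. If $\pi^n$ converges to a continuous process, this mean must tend to $0$. \qed

\section{Proof of Theorem~\ref{thm:law}}\label{sec:law}

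We solve~\eqref{eq:volterra} when $\mu=b=0$ and $X_0=0$. Here $F(\theta)=\lambda(a^2-\theta^2)$, and the equation $Hu=0$ becomes $\frac{\sigma^2}{2}pp'=\theta^2-a^2$ with $p(a-)=0$. Therefore
\[ p(\theta)=\frac{2}{\sqrt3\,\sigma}(a-\theta)\sqrt{2a+\theta},\qquad \Psi(\theta):=-p'(\theta)=\frac{\sqrt3}{\sigma}\,\frac{a+\theta}{\sqrt{2a+\theta}} . \]
Let $\phi$ be admissible. The right side of~\eqref{eq:volterra} is the constant $1-\phi(0)/a$. So $\varrho$ has a $C^1$ version, which satisfies $(\kappa\varrho)'=-\varrho\,H\phi$. Since $H\phi=\frac{\lambda\sigma^2}{2}\big(\phi''-(pp')(\phi)\big)$, we have $\kappa'+H\phi=\Psi(\phi)\kappa$. Hence $\varrho'=-\Psi(\phi)\varrho$. As $\phi'(0)=0$, the initial value is given by
\[ q\varrho(0)=\frac{2q\,(1-\phi(0)/a)}{\lambda\sigma^2p(\phi(0))}=\Psi(0)\Big(1+\frac{\phi(0)}{2a}\Big)^{-1/2},\qquad \Psi(0)=\frac1\sigma\sqrt{\frac{3a}2}. \]
We have shown that
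\begin{equation}\label{eq:laplace}
\E\big[e^{-X_{\mathsf e}(\phi)};\pi_{\mathsf e}\in\dd y\big]=\Psi(0)\Big(1+\frac{\phi(0)}{2a}\Big)^{-1/2}\exp\Big(-\int_0^y\Psi(\phi(x))\,\dd x\Big)\,\dd y .
\end{equation}
Taking $\phi=0$ gives the law of $\pi_{\mathsf e}$.

Write $\Psi(\theta)=\frac{\sqrt3}{\sigma}\big[(2a+\theta)^{1/2}-a(2a+\theta)^{-1/2}\big]$. The gamma integral then gives
\[ \Psi(\theta)-\Psi(0)=\frac{\sqrt3}{2\sigma\Gamma(1/2)}\int_0^\infty(1-e^{-\theta z})\,(1+2az)\,z^{-3/2}e^{-2az}\,\dd z . \]
By the exponential formula for Poisson processes, the pair described in the theorem also satisfies~\eqref{eq:laplace}. Its atoms accumulate at the right endpoint of the interval, so this endpoint is its price. As in Lemma~\ref{lem:unique}, admissible functions determine the law of a random measure, by analyticity. This identifies the law of $X_{\mathsf e}$.

Finally, for $r>0$, the process $\phi\mapsto r^{-2}X_{r^4t}(\phi(\cdot/r))$ is again a solution started from $0$, so it has the law of $X$. The probability that $X_t$ is purely atomic thus does not depend on $t>0$. It equals one at time $\mathsf e$, hence at every $t>0$. Scaling also shows that $\pi_t$ has the law of $t^{1/4}\pi_1$. Then
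\[ k!\,\Psi(0)^{-k}=\E(\pi_{\mathsf e}^k)=\Gamma(1+k/4)\,q^{-k/4}\,\E(\pi_1^k), \]
which is~\eqref{eq:moments}. \qed

\section{Discussion}\label{sec:discussion}

The displacements contribute only a drift to~\eqref{eq:formal}, and the sole noise is that of $M$. For $\sigma=0$ the book is a function of $M$. For $\sigma>0$ we have proved uniqueness in law only, and we do not know whether the book is determined by the past trajectory of $M$.

The coupling of~\cite{Sim} suggests that the centered limit explores a Brownian snake by always visiting the highest available label. Its price should then be a contour function of a variant of the Brownian cactus~\cite{CLM}, and the atoms in~\eqref{eq:intensity} should be boundary sizes of the excursions studied in~\cite{ALG}. We have neither proved nor used this description.

We have not treated displacements attracted to a non-Gaussian stable law, for which $A$ is nonlocal and the fourth step needs a new argument. Nor have we treated the model on the whole real line, which is also discussed in~\cite[Section~6]{LRS}.

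\appendix
\section{A traveling wave and a barrier}\label{app}

We use the notation of Section~\ref{sub:uniqueness} in the first lemma. The equation in it is the classical KPP traveling wave equation, and we include the short phase-plane argument.

\begin{lemma}\label{lem:wave}
If $\sigma>0$, there is a smooth $u:[0,\infty)\to[0,a)$ such that $\lambda Au+F(u)=0$, $u(0)=0$, $u'>0$, and $(u,u',u'')\to(a,0,0)$ at infinity.
\end{lemma}

\begin{proof}
Since $F'(a)<0$, the point $(a,0)$ is a saddle for the system satisfied by $(u,u')$. One branch of its stable manifold gives a solution on some $[x_0,\infty)$ with $0<u<a$, $u'>0$ and the required limits. Continue it backward.

As long as $u\in[0,a)$ we have $F(u)>0$, so $e^{2\mu x/\sigma^2}u'(x)$ is decreasing in $x$. Hence $u'$ remains positive. There is no explosion in this range, as the equation is linear in $u'$.

Suppose that $u$ never reached $0$. Then $F(u)\ge\lambda\beta$ on $(-\infty,x_0]$ for some $\beta>0$. Integrating the equation would give $\frac{\sigma^2}{2}u'(x)\ge\beta(x_0-x)-|\mu|a$ for $x\le x_0$, which is incompatible with $u$ being bounded. So $u$ reaches $0$, and a translation finishes the proof.
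\end{proof}

\begin{lemma}\label{lem:barrier}
Assume \textup{(A)} and \textup{(T)}. Let $\eps\in(0,1)$ and $\tau_1=\inf\{t:\pi^n_t>\eps\}$. There is a constant $C_\eps$ such that $\P(\tau_1\le\delta)\le C_\eps\sqrt\delta$ for all $\delta\le1$ and all large $n$.
\end{lemma}

\begin{proof}
Let $v(x)=(\eps-x)^{-2}+(\eps+x)^{-2}$ on $[0,\eps)$. Set $v=v(0)$ on $(-\infty,0)$ and $v=\infty$ on $[\eps,\infty)$. Then $v$ is nondecreasing, and $v'$ is locally Lipschitz on $(-\infty,\eps)$. Put $w=\min(1,Kv/n)$, where $K\ge1$ is chosen below.

Take $x\ge0$ with $w(x)<1$, and let $d=\eps-x\in(0,1)$. We have $v(x)\ge d^{-2}$ and $0\le v'(x)\le2d^{-3}$. Also $v''\le Cd^{-4}$ almost everywhere on $(-\infty,x+d/2]$. By~\eqref{eq:criterion},
\[ \big|\E(\xi_n;|\xi_n|\le d/2)\big|\le\big|\E(\xi_n;|\xi_n|\le1)\big|+\frac2d\,\E(\xi_n^2;|\xi_n|\le1)\le\frac{C}{nd}. \]
Since $w$ is nondecreasing, the event $\{\xi_n<-d/2\}$ contributes a nonpositive amount to $\E w(x+\xi_n)-w(x)$. Taylor's formula and (T) then give
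\begin{align*}
\E w(x+\xi_n)-w(x)&\le\frac Kn\,\E\big[v(x+\xi_n)-v(x);|\xi_n|\le d/2\big]+\P(\xi_n>d/2)\\
&\le\frac{CK}{n^2d^4}\le\frac CK\,w(x)^2 .
\end{align*}
Moreover $|\lambda_n^+-\lambda_n^-|\le C/n\le Cw(x)/K$. The constants do not depend on $K$, so we can fix $K$ such that, for all large $n$,
\begin{equation}\label{eq:super}
\lambda_n^+\,\E w(x+\xi_n)\le\lambda_n^-\big(w(x)+w(x)^2\big)\qquad\text{whenever }x\ge0\text{ and }w(x)<1 .
\end{equation}
For large $n$ we also have $w(0)=2K/(n\eps^2)<1$.

For a book with orders at $x_1,x_2,\ldots$, let $\Phi=\prod_i(1-w(x_i))$, with $\Phi=1$ for the empty book. Note that $w((x+\xi)^+)=w(x+\xi)$. At a nonempty book with price $x$ and $\Phi>0$, the generator applied to $\Phi$ equals
\[ n^2\Phi\Big[\lambda_n^-\frac{w(x)}{1-w(x)}-\lambda_n^+\,\E w(x+\xi_n)\Big], \]
which is nonnegative by~\eqref{eq:super}. It is trivially nonnegative where $\Phi=0$. At the empty book it is at least $-2n^2\lambda_n^-w(0)$, again by~\eqref{eq:super}.

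While the book is empty, $L^n$ jumps by $1/n$ at rate $n^2\lambda_n^-$. Therefore $\Phi(X^n_t)+2nw(0)L^n_t$ is a submartingale started from $1$. Since $\Phi\le1$ and $\Phi(X^n_{\tau_1})=0$, stopping at $\tau_1\wedge\delta$ gives
\[ \P(\tau_1\le\delta)\le\frac{4K}{\eps^2}\,\E L^n_\delta\le\frac{4K}{\eps^2}\,\E\sup_{[0,\delta]}|Y^n|\le C_\eps\sqrt\delta, \]
by Doob's inequality.
\end{proof}

\end{document}
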